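\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[prop]
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\dH}{d_{\mathsf H}}

\begin{document}
\title{Optimal estimates for the size of the spectrum of one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $\Z$ whose potentials form an aperiodic linearly repetitive subshift. Their spectra have been known since 2002 to have Lebesgue measure zero, by an argument that gives no rate. We determine the optimal rate. The $\ep$-neighborhood of the spectrum has measure $O(1/\log\log(1/\ep))$, and so does the spectrum of every subshift within Hausdorff distance $\ep$. In particular, the spectrum has finite Hausdorff measure for the gauge $r\log\log(1/r)$. For every alphabet, the first two estimates are attained up to a constant, and the power of $\log\log$ in the gauge cannot be raised. The upper bounds rest on an effective form of a 1989 theorem of S.~Kotani, which we prove for every stationary potential with finitely many values.
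\end{abstract}
\maketitle

\section{Introduction}

\noindent The \emph{Fibonacci Hamiltonian} acts on $\ell^2(\Z)$ by
\[
(H\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\,\mathbf 1_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,\psi(n),
\]
where $\lambda\ne0$ and $\alpha=(\sqrt5-1)/2$. It appeared in the physics literature in 1983 \cite{KKT,OPRSS} and became the standard model of a one-dimensional quasicrystal. In 1989, A.~S\"ut\H o \cite{Sut} proved that its spectrum has Lebesgue measure zero, and J.~Bellissard; B.~Iochum; E.~Scoppola; D.~Testard \cite{BIST} did so for every irrational $\alpha$. In 2002, zero measure was established for all aperiodic primitive substitutions by Q.-H.~Liu; B.~Tan; Z.-X.~Wen; J.~Wu \cite{LTWW} and for all aperiodic linearly repetitive subshifts by D.~Lenz \cite{Len}. In 2006, D.~Damanik and D.~Lenz \cite{DL} extended this to Boshernitzan's condition.

Finer information has come from trace maps, one family at a time. The Fibonacci spectrum has dimension less than one; see \cite{DGY}. In contrast, Q.~Liu and Y.~Lv proved in 2026 \cite{LL} that the Thue--Morse spectrum has Hausdorff dimension one. Dimension therefore cannot express how small these spectra are in general. This paper finds the scale that does.

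\subsubsection*{Our motivation: the 1989 result}
Let $\A\subseteq\R$ be a finite set with at least two elements. Equip $\A^\Z$ with the shift and with the metric
\[
d(x,y)=\inf\{\tfrac1{r+1}: r\ge0,\ x(n)=y(n)\text{ whenever }|n|<r\}.
\]
A \emph{subshift} is a nonempty closed invariant subset, and $\dH$ is the Hausdorff distance between subshifts. For $x\in\A^\Z$ and a subshift $X$, put
\[
(H_x\psi)(n)=\psi(n+1)+\psi(n-1)+x(n)\psi(n),\qquad
\spec(H_X)=\overline{\textstyle\bigcup_{x\in X}\spec(H_x)}.
\]
Write $|\cdot|$ for Lebesgue measure, and $L_\mu$ for the Lyapunov exponent of an invariant probability measure $\mu$ (\textsc{section}~\ref{ss:transfer}). S.~Kotani \cite{Kot} proved that $|\{E:L_\mu(E)=0\}|=0$ whenever $\mu$ is ergodic and not carried by a periodic orbit. The general zero-measure theorems identify the spectrum with $\{L_\mu=0\}$ and then quote this result. Its proof uses compactness and yields no rate.

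\subsubsection*{Our motivation: periodic approximations}
S.~Beckus; J.~Bellissard; H.~Cornean \cite{BBC} and, in greater generality, S.~Beckus and A.~Takase \cite{BT} proved that
\begin{equation}\label{eq:lip}
\dist_{\mathsf H}(\spec(H_X),\spec(H_Y))\le C_0\,\dH(X,Y)
\end{equation}
for all subshifts $X,Y$, with $C_0=C_0(\A)\ge1$. One purpose of such estimates, stressed in \cite{BT}, is to learn about a limit operator from its periodic approximants. The model is Y.~Last's 1994 work \cite{Las} on the critical Almost Mathieu Operator, which pairs the continuity estimate of \cite{AMS} with a bound on the total bandwidth. For general linearly repetitive subshifts, and even for general primitive substitutions, we know of no earlier rate either for the bandwidth or for the measure of neighborhoods of the spectrum.

\subsubsection*{Our work: prediction and the size of the spectrum}
Fix $I=[-M,M]$, where $M=4+\max_{b\in\A}|b|$. For a word $w=w_1\cdots w_n$, put
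\[
T_w(E)=T_{w_n}(E)\cdots T_{w_1}(E),\qquad T_b(E)=\begin{pmatrix}E-b&-1\\1&0\end{pmatrix}.
\]
Call $w$ \emph{$(a,\Lambda)$-transparent} if $|\{E\in I:\|T_w(E)\|\le\Lambda\}|\ge a$. A \emph{predictor} is a map $\Omega$ from finite words, including the empty word, to letters. It makes an \emph{error} at position $j$ of $w$ if $w_j\ne\Omega(w_1\cdots w_{j-1})$. The starting point is that transparent words can be predicted, however long they are.

\begin{prop}\label{prop:oracle}
There is $C=C(\A)$ such that for all $0<a\le|I|$ and $\Lambda\ge1$, some predictor makes at most $\Lambda^4e^{C/a}$ errors on every $(a,\Lambda)$-transparent word.
\end{prop}

Let $D_\mu(n)$ be the least integer $K$ such that some predictor makes at most $K$ errors on $x(1)\cdots x(n)$ with $\mu$-probability at least $\frac12$. The next theorem makes the 1989 result effective.

\begin{thm}\label{thm:kotani}
There is $C=C(\A)$ such that for every invariant probability measure $\mu$ on $\A^\Z$ and every $n\ge1$,
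\[
|\{E\in\R:L_\mu(E)\le\tfrac1n\}|\le\frac{C}{\log(2+D_\mu(n))}.
\]
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:kotani} is optimal up to the constant; see Theorem~\ref{thm:periodic}.
\item The principle that absolutely continuous spectrum makes a potential predictable is due to Kotani and to C.~Remling \cite{Rem}. Remling's oracle is built for one fixed set of energies. Ours serves all sets of a given measure, and in exchange it is allowed some errors. Judging a predictor by its number of errors follows N.~Littlestone \cite{Lit}. Our proofs do not use the results of these works.
\end{enumerate}
\end{rmk}

A word is \emph{legal} for $X$ if it occurs in an element of $X$. For minimal $X$, let $R(N)$ be the least $R$ such that every legal word of length $R$ contains every legal word of length $N$. One calls $X$ \emph{linearly repetitive} with constant $\kappa$ if $R(N)\le\kappa N$ for all $N$. We need this only on a positive proportion of scales. Let $\mathcal H_p$ be the Hausdorff measure with gauge $h_p(r)=r(\log\log\frac1r)^p$. The main results are the following two theorems.

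\begin{thm}\label{thm:upper}
Let $\kappa\ge2$ be an integer, and let $X$ be a subshift with the following properties.
\begin{enumerate}[(i)]
\item $X$ is minimal and aperiodic.
\item For each $m\ge\kappa$, at least $m/\kappa$ of the numbers $N=2,4,\dots,2^m$ satisfy $R(N)\le\kappa N$.
\end{enumerate}
Then there is $C=C(\A,\kappa)$ such that the following hold for $0<\ep\le\frac1{100}$.
\begin{enumerate}[(a)]
\item $|\spec(H_X)+[-\ep,\ep]|\le C/\log\log(1/\ep)$.
\item $|\spec(H_Y)|\le C/\log\log(1/\ep)$ for every subshift $Y$ with $\dH(X,Y)\le\ep$.
\item $\mathcal H_1(\spec(H_X))\le C$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
Let $\mathscr L$ be the class of aperiodic linearly repetitive subshifts of $\A^\Z$ with constant $256$.
\begin{enumerate}[(a)]
\item There is $c=c(\A)>0$ such that for every sufficiently small $\ep$ there are $X\in\mathscr L$ and a periodic orbit $Y$ with $\dH(X,Y)\le\ep$ and
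\[
|\spec(H_X)+[-\ep,\ep]|\ge|\spec(H_Y)|\ge c/\log\log(1/\ep).
\]
\item There is a single $X\in\mathscr L$ with $\mathcal H_p(\spec(H_X))=\infty$ for every $p>1$.
\end{enumerate}
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}[(a)]
\item For every alphabet, hence at every coupling, the two theorems give
\[
\sup_{X\in\mathscr L}|\spec(H_X)+[-\ep,\ep]|\asymp\frac1{\log\log(1/\ep)}\qquad(\ep\to0).
\]
They also show that $p=1$ is the critical exponent for $\mathcal H_p$ over this class. We do not decide whether $\mathcal H_1(\spec(H_X))$ can be positive.
\item By Theorem~\ref{thm:upper}(a), every interval of length $t\le1$ meets a gap of length at least $\exp(-\exp(C/t))$.
\item Condition (ii) cannot be dropped. A.~Avila; D.~Damanik; Z.~Zhang \cite{ADZ} constructed minimal aperiodic subshifts whose spectrum has positive measure.
\end{enumerate}
\end{rmk}

\subsubsection*{Our work: final remarks}
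Each logarithm has its own source. A linearly repetitive sequence forces about $\log n$ prediction errors in $n$ letters. On a set of energies of measure $a$, each error uses up at least $e^{-C/a}$ of a bounded convex quantity. So $a$ is at most of order $1/\log\log n$.

The examples mix two substitutions. A Thue--Morse step multiplies the discrepancy between two transfer matrices by a factor whose logarithm has mean zero. After about $t^2$ such steps, the discrepancy is $e^{-t}$ on a set of energies of measure about $1/t$. A period-doubling step preserves the discrepancy, so these energies survive $e^{ct}$ further steps. The comparison of the Thue--Morse recursion with the doubling (Chebyshev) map is also the basis of \cite{LL}. The random walk estimate is of the kind used by M.V.~Kozlov \cite{Koz} for branching processes in random environments.

\textsc{Section}~\ref{s:ex} gives applications and \textsc{section}~\ref{s:pre} collects the tools. The results above are proved in \textsc{section}~\ref{s:proof}, apart from one probabilistic lemma, which occupies \textsc{section}~\ref{s:walk}.

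\section{Example Applications}\label{s:ex}

\noindent Let $\mathcal B$ be any finite alphabet, and let $v:\mathcal B^\Z\to\R$ depend only on the coordinates in $[-r,r]$. Evaluating $v$ along orbits defines a Lipschitz map $\pi_v$ into $\A^\Z$ for a finite set $\A\subseteq\R$. If $X$ is minimal, then so is $\pi_vX$, and $R_{\pi_vX}(N)\le R_X(N+2r)$. Thus our results cover all locally-constant potentials.

\subsection{Primitive Substitution Schr\"odinger Operators}
\begin{thm}
Let $X$ be generated by a primitive substitution, and assume $\pi_vX$ is aperiodic. Then Theorem~\ref{thm:upper} applies to $\pi_vX$. In particular, if $\dH(X,Y_k)$ decays exponentially in $k$, then $|\spec(H_{\pi_vY_k})|=O(1/\log k)$.
\end{thm}
\noindent Indeed, $X$ is linearly repetitive \cite{DHS}, and therefore so is $\pi_vX$.

\subsection{Sturmian Schr\"odinger Operators with Locally-constant Potentials}
\begin{thm}
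Let $X$ be a Sturmian subshift whose frequency has continued fraction denominators with $\sup_kq_k^{1/k}<\infty$; this holds for almost every frequency. If $\pi_vX$ is aperiodic, then Theorem~\ref{thm:upper} applies to $\pi_vX$.
\end{thm}
\noindent By \cite{MH2}, $R_X(N)=N+q_k+q_{k+1}-1$ for $q_k\le N<q_{k+1}$. If $N$ is the largest power of two below $q_{k+1}$ and $k$ is large, then $R_{\pi_vX}(N/2)\le R_X(N)\le6N$. Since $q_{k+2}\ge2q_k$, each $N$ arises at most twice. So these scales have positive lower density among the powers of two, and (ii) holds for large $\kappa$.

\subsection{Periodic Schr\"odinger Operators}
\begin{thm}\label{thm:periodic}
Let $Y\subseteq\A^\Z$ be a periodic orbit with invariant measure $\mu$. For every $n$, the total bandwidth satisfies $|\spec(H_Y)|\le C/\log(2+D_\mu(n))$. The reverse inequality holds, with a smaller constant, for a sequence of pairs $(Y,n)$ along which $D_\mu(n)\to\infty$.
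\end{thm}
\noindent The bound is Theorem~\ref{thm:kotani}, since $L_\mu$ vanishes on $\spec(H_Y)$. For the converse, take $X,Y$ from Theorem~\ref{thm:lower}(a) and $n=\lfloor1/\ep\rfloor-2$. They have the same legal words of length $n$, so $D_\mu(n)\ge c\log n-C$ by Lemma~\ref{lem:errors}.

\section{Preliminaries}\label{s:pre}

\noindent The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $\A$ and, where it is present, on $\kappa$.

\subsection{Words and Repetitivity}
If $\dH(X,Y)<1/(n+1)$, then $X$ and $Y$ have the same legal words of length $n$. If they have the same legal words of length $n$, then $\dH(X,Y)\le2/n$.

Let $X$ satisfy (i) and (ii) of Theorem~\ref{thm:upper}. The $j$-th power of two with $R(N)\le\kappa N$ is at most $2^{\kappa j}$. Keeping every $\lceil\log_2(2\kappa)\rceil$-th of these, we obtain integers $N_1<N_2<\cdots$ with
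\begin{equation}\label{eq:scales}
R(N_i)\le\kappa N_i,\qquad N_{i+1}\ge2\kappa N_i,\qquad 2^i\le N_i\le C^i.
\end{equation}
There are at most $\kappa N_i^2$ nonempty legal words of length at most $N_i$, because they all occur in one word of length $\kappa N_i$.

\begin{lem}\label{lem:errors}
Let $X$ be as above. Let $\mu$ be an invariant probability measure on $\A^\Z$ such that $x(1)\cdots x(n)$ is almost surely legal for $X$. Then $D_\mu(n)\ge c\log n-C$.
\end{lem}
\begin{proof}
Suppose $N_{i+2}\le n$. A legal word of length $N_i$ occurs in every window of length $\kappa N_i$, so its probability is at least $1/(\kappa N_i)$.

A legal word $w$ of length $N_{i+2}$ contains every legal word of length $N_{i+1}$. By aperiodicity there are more than $N_{i+1}$ of these \cite{MH1}. A word with period $p$ has at most $p$ subwords of any given length, so $w$ has no period $p\le N_{i+1}$. Hence two occurrences of $w$ are more than $N_{i+1}$ apart, and the probability of $w$ is at most $1/N_{i+1}\le1/(2\kappa N_i)$.

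Fix a predictor and condition on the first $N_i$ letters. Only one continuation to length $N_{i+2}$ is free of errors. So an error occurs in $(N_i,N_{i+2}]$ with conditional probability at least $\frac12$. Using odd $i$, the number of errors stochastically dominates the number of heads in $m\ge c\log n-C$ fair coin tosses. Thus $D_\mu(n)\ge(m-1)/2$.
\end{proof}

\subsection{Transfer Matrices}\label{ss:transfer}
For an invariant probability measure $\mu$, put
\[
L_{\mu,n}(E)=\frac1n\int\log\|T_{x(1)\cdots x(n)}(E)\|\,d\mu(x),\qquad L_\mu=\lim_nL_{\mu,n}=\inf_nL_{\mu,n}.
\]
Let $H_w$ be the tridiagonal matrix with diagonal $w$ and off-diagonal entries $1$. Put $P_w(E)=\det(E-H_w)$, and $P_w=1$ if $w$ is empty. The upper left entry of $T_w$ is $P_w$. Every other nonzero entry is $\pm P_{w'}$, where $w'$ is $w$ with its first letter, its last letter, or both removed. For $E\notin I$, the three-term recursion gives $|P_w(E)|\ge3^{|w|}$. Hence $\{L_\mu\le1\}\subseteq I$.

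\begin{lem}\label{lem:additive}
For every invariant $\mu$ and every $n$, we have $\int_I(L_{\mu,n}-L_\mu)\,dE\le C/n$.
\end{lem}
\begin{proof}
Let $f(z)$ be a diagonal entry of $(H_w-z)^{-1}$. It maps the upper half-plane $\C_+$ into itself, and $c\le|f(i)|\le1$. The arguments of $(-if)^{\pm1/2}$ lie in $[-\frac\pi4,\frac\pi4]$. So their moduli are at most $\sqrt2$ times their real parts, which are positive harmonic functions. This gives Kolmogorov's estimate $\int_I|f|^{\pm1/2}dE\le C$, and hence $\int_I\bigl|\log|f|\bigr|\,dE\le C$. By Cramer's rule, for all words $u,v$ and every letter $b$,
\[
\int_I\Bigl|\log\bigl|P_uP_v/P_{ubv}\bigr|\Bigr|\,dE\le C.
\]
Put $\mathcal I(w)=\int_I\log\|T_w\|\,dE$. Taking $u$ or $v$ empty shows that $|\mathcal I(w)-\int_I\log|P_w|\,dE|\le C$, and also that $\int_I\bigl|\log|P_v/P_{bv}|\bigr|\,dE\le C$. Together these give $\mathcal I(uv)\ge\mathcal I(u)+\mathcal I(v)-C$ for all $u,v$. Cutting a word of length $kn$ into $k$ pieces and averaging, we get $\int_IL_{\mu,kn}\ge\int_IL_{\mu,n}-C/n$. Let $k\to\infty$.
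\end{proof}

\subsection{Rotations and Lifts}\label{ss:lifts}
Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $O_\phi=\cos\phi+J\sin\phi$. An element $g$ of the universal cover of $SL_2(\R)$, called a \emph{lift}, acts on arguments of vectors. This action is an increasing $\|g\|^2$-Lipschitz map of $\R$ that commutes with translation by $\pi$. Hence
\begin{equation}\label{eq:quasi}
|gg'(0)-g(0)-g'(0)|\le\pi.
\end{equation}
We lift $O_\phi$ to $t\mapsto t+\phi$, and a matrix near the identity to a map near the identity.

For real $E$, the product rule gives $T_w^{-1}\partial_ET_w=-JG_w$, where $G_w=\sum_uT_u^\top e_1e_1^\top T_u$ and $u$ runs over the prefixes of $w$ of lengths $0,\dots,|w|-1$. If $|w|\ge2$, then $G_w$ is positive definite. So for every vector $e\ne0$,
\begin{equation}\label{eq:mono}
\partial_E\arg(T_we)=-\,e^\top G_we/|T_we|^2<0.
\end{equation}

\begin{lem}\label{lem:rot}
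There are absolute constants $c,C$ with the following property. If $g\in SL_2(\R)$ and $\|g-O_\phi\|\le\delta<c|\sin\phi|$, then $K^{-1}gK$ is a rotation for some $K\in SL_2(\R)$ with $\|K-1\|\le C\delta/|\sin\phi|$.
\end{lem}
\begin{proof}
Write $g=t+JS$ with $t=\frac12\tr g$ and $S$ symmetric. Then $\|S-\sin\phi\|\le2\delta$. So $S=\sigma K^{-2}$, where $\sigma$ is real and $K$ is positive definite with $\det K=1$ and $\|K-1\|\le C\delta/|\sin\phi|$. Since $K^{-1}JK^{-1}=J$, we get $K^{-1}gK=t+\sigma J$.
\end{proof}

\subsection{Spectra}
Besides \eqref{eq:lip}, we use two standard facts.
\begin{thm}\label{thm:standard}\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is minimal and $E\in\spec(H_X)$, then there are $x\in X$ and a real solution of $H_x\psi=E\psi$ with $\psi(0)=\|\psi\|_\infty=1$.
\item If $Y$ is the orbit of $\cdots www\cdots$, then $\spec(H_Y)=\{E\in\R:|\tr T_w(E)|\le2\}$.
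\end{enumerate}
\end{thm}
\noindent R.~Johnson's theorem \cite{Joh,DF} provides a nonzero bounded solution for some $x\in X$. Shifting it and passing to a limit gives the normalization in (a). Part (b) is Floquet theory; see \cite{DF}.

\section{Proof of Main Results}\label{s:proof}

\subsection{The Effective Kotani Theorem}
For $b\in\R$ and $\im z\ge0$, define the M\"obius map $\Psi^z_b(m)=1/(b-z-m)$. Whatever $b$ is, it maps $\C_+$ onto
\[
\Delta(z)=\{m:\im(-1/m)>\im z\}\subseteq\C_+.
\]
For a word $w$, put $\Psi^z_w=\Psi^z_{w_1}\circ\cdots\circ\Psi^z_{w_n}$ and
\[
\rho_w(z)=\gamma\bigl(\Psi^z_w(\Psi^z_0(i))\bigr),\qquad\text{where }\gamma(m)=\frac{m-i}{m+i}.
\]
This is a rational function of $z$, and $|\rho_w(z)|<1$ for $\im z\ge0$.

For real $E$, the matrix of $\Psi_w^E$ is $\pm T_w(E)^{-1}$ conjugated by $\operatorname{diag}(1,-1)$. Also, $1-|\gamma(g\cdot i)|=2/(1+\|g\|^2)$ for $g\in SL_2(\R)$. Therefore
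\begin{equation}\label{eq:trans}
1-|\rho_w(E)|\ge c\,\|T_w(E)\|^{-2}\qquad(E\in I).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Call $u$ \emph{admissible} if it is a prefix of an $(a,\Lambda)$-transparent word. Let $\mathcal K(u)$ be the set of finite convex combinations of the functions $\rho_w$, where $w$ is transparent and has prefix $u$. The main step is to show that different continuations of $u$ give well separated sets: if $b\ne b'$, then
\begin{equation}\label{eq:sep}
\|\rho-\rho'\|_{L^2(I)}\ge\beta:=\Lambda^{-2}e^{-C/a}\qquad\text{for }\rho\in\mathcal K(ub),\ \rho'\in\mathcal K(ub').
\end{equation}

\emph{Step 1: removing the prefix.} Fix $z$ with $\im z\ge0$. The set $\gamma\Psi_u^z\Psi_b^z(\Delta(z))$ is a bounded M\"obius image of a half-plane. So it is a disc, and in particular it is convex. It contains $\rho_w(z)$ whenever $w$ has prefix $ub$, so it contains $\rho(z)$. Hence the rational function
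\[
f(z)=(\Psi_u^z)^{-1}\gamma^{-1}(\rho(z))
\]
satisfies $f(z)\in\Psi_b^z(\Delta(z))\subseteq\C_+$. Define $f'$ from $\rho'$ in the same way, and put $g=\gamma(f)-\gamma(f')$. Then $g$ is rational and $|g|\le2$ on the closed upper half-plane.

\emph{Step 2: $g$ is rarely small.} Let $d_0$ be the least distance between two letters, and let $z_0=4i/d_0$. The points of $\Delta(z_0)$ have modulus less than $d_0/4$. So $1/f(z_0)$ is within $d_0/4$ of $b-z_0$, and $1/f'(z_0)$ is within $d_0/4$ of $b'-z_0$. From
\[
g=\frac{2i\,(1/f'-1/f)}{(1+i/f)(1+i/f')}
\]
we get $|g(z_0)|\ge c$. Now $\log|g(z_0)|$ is at most the Poisson integral of $\log|g|$, and the Poisson kernel at $z_0$ is bounded below on $I$. Since $\log(2/|g|)\ge0$ on $\R$,
\begin{equation}\label{eq:jensen}
\int_I\log(2/|g|)\,dE\le C.
\end{equation}

\emph{Step 3: restoring the prefix.} For real $E$, the map $\gamma\Psi_u^E\gamma^{-1}$ is an automorphism of the unit disc. It preserves the pseudohyperbolic distance, so
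\[
\frac{|\rho-\rho'|}{|1-\bar\rho\rho'|}=\frac{|g|}{|1-\overline{\gamma(f)}\gamma(f')|}\ge\frac{|g|}2 .
\]
Hence $|\rho-\rho'|\ge\frac12|g|(1-|\rho|)$ on $I$. Write $\rho=\sum p_w\rho_w$, and let $\chi=\sum p_w\mathbf 1_{\{\|T_w\|\le\Lambda\}}$ on $I$. Then $0\le\chi\le1$ and $t:=\int_I\chi\ge a$. By \eqref{eq:trans}, $1-|\rho|\ge c\Lambda^{-2}\chi$. Jensen's inequality for the probability measure $t^{-1}\chi\,dE$, together with \eqref{eq:jensen}, gives
\[
\int_I|\rho-\rho'|\,dE\ge c\Lambda^{-2}\int_I\frac{|g|}2\,\chi\,dE\ge c\Lambda^{-2}te^{-C/t}\ge c\Lambda^{-2}ae^{-C/a}.
\]
Since $a\le|I|$, this proves \eqref{eq:sep} after enlarging $C$.

\emph{Step 4: the predictor.} For admissible $u$, put
\[
\mathcal V(u)=\inf\{\|\rho\|_{L^2(I)}^2:\rho\in\mathcal K(u)\}\in[0,|I|].
\]
This cannot decrease when $u$ is extended. If $ub$ and $ub'$ are admissible and distinct, then the midpoint of $\rho\in\mathcal K(ub)$ and $\rho'\in\mathcal K(ub')$ lies in $\mathcal K(u)$. By the parallelogram law and \eqref{eq:sep},
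\[
\mathcal V(u)\le\max\{\mathcal V(ub),\mathcal V(ub')\}-\beta^2/4.
\]
Let $\Omega(u)$ be a letter $b$ that minimizes $\mathcal V(ub)$ among the admissible extensions, and any letter if there are none. Along a transparent word, every error raises $\mathcal V$ by at least $\beta^2/4$. So there are at most $4|I|\beta^{-2}$ errors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kotani}]
Let $\mathcal Z=\{L_\mu\le1/n\}\subseteq I$, and assume $a=|\mathcal Z|>0$. Since $L_{\mu,n}\ge L_\mu$, Lemma~\ref{lem:additive} gives
\[
\iint_{\mathcal Z}\log\|T_{x(1)\cdots x(n)}(E)\|\,dE\,d\mu(x)\le a+C\le C_1 .
\]
The integrand is nonnegative. With probability at least $\frac12$, the inner integral is at most $2C_1$, and then $x(1)\cdots x(n)$ is $(a/2,e^{4C_1/a})$-transparent. Proposition~\ref{prop:oracle} yields $2+D_\mu(n)\le e^{C/a}$.
\end{proof}

\subsection{The Upper Bound}
Let $X$ satisfy (i) and (ii), and let $\mu$ be an invariant probability measure on $X$. Theorem~\ref{thm:kotani} and Lemma~\ref{lem:errors} show that, for large $n$,
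\begin{equation}\label{eq:smallL}
|\{L_\mu\le1/n\}|\le C/\log\log n.
\end{equation}
The next lemma passes from this set to the spectrum. Its first step is a finite-scale version of the argument behind the uniform ergodic theorems of \cite{Len2}.

\begin{lem}\label{lem:cover}
For $n\ge C$, the set $\spec(H_X)$ is covered by at most $n^C$ intervals whose total length is at most $|\{L_\mu\le1/n\}|+n^Ce^{-n/4}$.
\end{lem}
\begin{proof}
Put $i_0=\lceil2\log_2n\rceil$ and $i_1=i_0+\lceil C_2\log n\rceil$, where $C_2$ is a large constant. By \eqref{eq:scales}, $N_{i_0}\ge n^2$, and there are at most $n^C$ legal words of length at most $2N_{i_1}$. Let $B_n$ be the set of $E\in I$ such that, for every $i\in[i_0,i_1]$, some legal word $u$ of length $N_i$ has $\|T_u(E)\|\le e^{n/2}$. In $SL_2(\R)$, the inequality $\|T\|\le\Lambda$ says that the squares of the entries sum to at most $\Lambda^2+\Lambda^{-2}$. So $B_n$ is described by at most $n^C$ polynomial inequalities of degree at most $n^C$. It is therefore a union of at most $n^C$ intervals.

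\emph{Step 1: $B_n\subseteq\{L_\mu\le1/n\}$.} Suppose $E\in B_n$ and $L_\mu(E)>1/n$. Put
\[
F(N)=\sup\{|w|^{-1}\log\|T_w(E)\|:w\text{ legal},\ |w|\ge N\}.
\]
Then $1/n<F(N)\le C$. Let $N=N_i$ with $i_0\le i\le i_1$. The word $u$ above satisfies $\log\|T_u\|\le n/2\le NF(N)/2$. Every legal $w$ with $2\kappa N\le|w|\le4\kappa N$ can be written as $w'uw''$ with $|w'|,|w''|\ge N$. Hence
\[
\log\|T_w\|\le(|w|-N/2)F(N)\le(1-\tfrac1{8\kappa})\,|w|\,F(N).
\]
Longer legal words are concatenations of such words. So $F(N_{i+1})\le(1-\frac1{8\kappa})F(N_i)$. If $C_2$ is large, iteration gives $F(N_{i_1})<1/n$, a contradiction.

\emph{Step 2: the rest of the spectrum.} Let $E\in\spec(H_X)\setminus B_n$. For some $N\le N_{i_1}$, every legal word $u$ of length $N$ has $\|T_u(E)\|>e^{n/2}$. Take $x$ and $\psi$ from Theorem~\ref{thm:standard}(a). Put $\vec\psi_j=(\psi(j+1),\psi(j))^\top$ and $r_j=|\vec\psi_j|\in(0,\sqrt2]$. In the orthonormal bases $(\vec\psi_j/r_j,J\vec\psi_j/r_j)$, the matrix $T_{x(j)}$ becomes
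\[
\begin{pmatrix}r_j/r_{j-1}&b_j\\0&r_{j-1}/r_j\end{pmatrix},\qquad|b_j|\le C.
\]
The product over $1\le j\le N$ has diagonal entries $(r_N/r_0)^{\pm1}$ and corner entry $\sum_jb_jr_Nr_0/(r_jr_{j-1})$. Thus $e^{n/2}\le CN/\min_{0\le j\le N}r_j^2$. So there is $j_+\in[0,N]$ with $r_{j_+}\le\eta:=C\sqrt Ne^{-n/4}$. The same argument gives $j_-\in[-N,0]$ with $r_{j_-}\le\eta$.

For large $n$ we have $\eta<1\le r_0$, so $j_-<0<j_+$. Let $w=x(j_-+1)\cdots x(j_+)$, and let $\varphi$ be the restriction of $\psi$ to $[j_-+1,j_+]$. Then $\|\varphi\|\ge1$ and $\|(H_w-E)\varphi\|\le2\eta$. So $E$ lies within $2\eta$ of an eigenvalue of $H_w$, where $w$ is legal and $|w|\le2N_{i_1}$. There are at most $n^C$ such eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\ep$ is small. By Lemma~\ref{lem:cover} and \eqref{eq:smallL},
\[
|\spec(H_X)+[-\ep,\ep]|\le\frac C{\log\log n}+n^Ce^{-n/4}+2\ep n^C.
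\]
Taking $n=\lfloor\ep^{-1/(2C)}\rfloor$ gives (a). Part (b) follows from (a) and \eqref{eq:lip}. By (a), at most $C/h_1(\ep)$ of the intervals $[j\ep,(j+1)\ep]$ meet $\spec(H_X)$, which gives (c).
\end{proof}

\subsection{The Lower Bound}
Fix distinct letters $b,b'$, and put $u_0=(bb')^4$ and $v_0=bb'(b'b)^3$. Given $\Tc\subseteq\{0,1,2,\dots\}$, define
\[
u_{k+1}=u_kv_k,\qquad v_{k+1}=\begin{cases}v_ku_k&\text{if }k\in\Tc\quad\text{(Thue--Morse step)},\\u_ku_k&\text{if }k\notin\Tc\quad\text{(period-doubling step)}.\end{cases}
\]
The words $u_k$ and $v_k$ are distinct and have length $2^{k+3}$. We call them \emph{$k$-blocks}. The $u_k$ converge to a one-sided sequence $u_\infty$, which is a concatenation of $k$-blocks for every $k$. Let $Y_n(\Tc)$ be the orbit of $\cdots u_nu_n\cdots$. Let $Y_\infty(\Tc)$ consist of the sequences all of whose subwords occur in $u_\infty$.

\begin{lem}\label{lem:LR}
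For every $\Tc$, we have $Y_\infty(\Tc)\in\mathscr L$, and $\dH(Y_n(\Tc),Y_\infty(\Tc))\le2^{1-n}$ for $n\ge3$.
\end{lem}
\begin{proof}
We claim that $u_{k+3}$ contains $u_ku_k$ and every pair of adjacent $k$-blocks of $u_\infty$. Write $u=u_k$ and $v=v_k$. If $k\notin\Tc$, then $u_{k+2}=uvuu$, and the pair $vv$ never arises because both $(k+1)$-blocks begin with $u$. If $k\in\Tc$, then $u_{k+2}=uvvu$. In both cases $u_{k+2}$ contains $vu$. One level up, this says that $u_{k+3}$ contains $v_{k+1}u_{k+1}$, which contains $uu$. The claim follows.

So every subword of $u_\infty$ of length at most $|u_k|$ occurs in $u_{k+3}$, and hence in both $(k+4)$-blocks. Every subword of length $32|u_k|$ contains a $(k+4)$-block. Choosing the least $k$ with $|u_k|\ge N$ gives minimality and $R(N)\le256N$. The claim also shows that $Y_n$ and $Y_\infty$ have the same legal words of length $|u_{n-3}|=2^n$, which gives the distance bound.

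Suppose $u_\infty$ were periodic. For large $k$, its sequence $z_0z_1\cdots$ of $k$-blocks would have an odd period. If $k\notin\Tc$, then $z_j=u$ for all even $j$, hence for all $j$, contrary to $z_1=v$. If $k\in\Tc$, then $z_j\ne z_{j+1}$ for all even $j$, hence for all $j$. But an alternating sequence has no odd period.
\end{proof}

The next lemma reduces the spectral problem to one about the doubling map. For $\xi\in[0,1]$ not a dyadic rational, and $1\le n\le\infty$, put
\[
s_k=|\sin(2^k\pi\xi)|,\qquad\Pi_k=\prod_{i\in\Tc,\ i<k}2s_i,\qquad Q_n(\Tc,\xi)=\sum_{0\le k<n}\frac{\Pi_k}{s_{k+1}}.
\]
Let $\Theta_n(\Tc,B)$ be the set of those $\xi$ for which $Q_n(\Tc,\xi)\le B$.

\begin{lem}\label{lem:reduce}
For each $B\ge1$ there are $k_0$ and $C_B$, depending only on $\A$ and $B$, such that the following holds. For every $\Tc$ and every $1\le n\le\infty$, the set $\Theta_n(\Tc,B)$ is the image of a subset of $\spec(H_{Y_{n+k_0}(\Tc+k_0)})$ under a $C_B$-Lipschitz map.
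\end{lem}
\begin{proof}
\emph{Step 1: an energy at which the blocks agree.} Choose a real $E_0$ with $(E_0-b)(E_0-b')=3$. At $E_0$, the matrices $T_{bb'}$ and $T_{b'b}$ have trace $1$, so their cubes equal $-1$. Hence $T_{u_0}=T_{v_0}=-T_{bb'}$ there. Conjugate all transfer matrices by one fixed element of $SL_2(\R)$ so that this common matrix becomes $O_{\phi_*}$, where $\phi_*=\pm2\pi/3$. Let $U_0(E)$ and $V_0(E)$ be the lifts of the matrices of $u_0$ and $v_0$ that are continuous in $E$ and equal $O_{\phi_*}$ at $E_0$.

By \eqref{eq:mono}, there is $c_1>0$ such that the following holds for all small $s>0$. At $E_0-s$, both lifts move every angle by at least $\phi_*+c_1s$. At $E_0+s$, both move every angle by at most $\phi_*-c_1s$. The value of $s$ will be fixed in Step 3. Put $I_s=[E_0-s,E_0+s]$. Let $k_0$ be the least integer with $\pi2^{-k_0}\le c_1s$, and put $N=n+k_0$. From now on the blocks are built from $\Tc+k_0$, and $U_k,V_k$ are the corresponding products of lifts.

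\emph{Step 2: the rotation number.} Let $z=u_Nu_N\cdots$ if $N<\infty$, and $z=u_\infty$ otherwise. Let $\Phi_j(E)$ be the product of the lifts along the first $j$ of the $0$-blocks of $z$. By \eqref{eq:quasi} and induction, $|U_k(0)-V_k(0)|\le C(k+1)$ on $I_s$. Hence $|\Phi_{2^{k+1}}(0)-2\Phi_{2^k}(0)|\le C(k+1)$. So
\[
\theta(E)=\lim_{k\to\infty}2^{-k}\Phi_{2^k}(E)(0)
\]
exists and is continuous on $I_s$. By Step 1, $\theta(I_s)\supseteq[\phi_*-c_1s,\phi_*+c_1s]$. Define
\[
\xi(E)=2^{k_0}\theta(E)/\pi-\lfloor2^{k_0}\phi_*/\pi\rfloor,\qquad\mathcal E=\{E\in I_s:\xi(E)\in\Theta_n(\Tc,B)\}.
\]
Since $\xi(I_s)\supseteq[0,1]$, we have $\xi(\mathcal E)=\Theta_n(\Tc,B)$.

Fix $E\in\mathcal E$. Put $\sigma_k=|\sin(2^k\theta(E))|$ and $p_k=\prod_{i\in\Tc+k_0,\,i<k}2\sigma_i$. Then $\sigma_{k_0+k}=s_k$ and $p_{k_0+k}=\Pi_k$, while $p_k=1$ for $k\le k_0$. The numbers $\theta(E)/\pi$ and $\phi_*/\pi=\pm\frac23$ lie in one dyadic interval of length $2^{-k_0}$. So for $k\le k_0-2$, the number $2^k\theta(E)/\pi$ lies in $[\frac14,\frac34]$ modulo $1$, and $\sigma_k\ge\frac12$. Also, $\sigma_{k+1}\le2\sigma_k$ for every $k$, and $\sigma_{k_0+1}\ge1/B$. Altogether,
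\begin{equation}\label{eq:eta}
s\sum_{k<N}\frac{p_k}{\sigma_{k+1}}\le s(2k_0+7B).
\end{equation}
The right side tends to $0$ with $s$, because $k_0=O(\log(1/s))$.

\emph{Step 3: the blocks stay close to a common rotation.} We construct, for each finite $k\le N$, a matrix $K_k\in SL_2(\R)$, a real number $\phi_k$ and a matrix $D_k$ such that, as lifts,
\begin{equation}\label{eq:frame}
K_k^{-1}U_kK_k=O_{\phi_k},\qquad K_k^{-1}V_kK_k=O_{\phi_k}(1+D_k),\qquad\delta_k:=\|D_k\|\le2C_3sp_k.
\end{equation}
For $k=0$, Lemma~\ref{lem:rot} gives this with $\|K_0\|\le2$ and $\delta_0\le C_3s$, for some $C_3=C_3(\A)$.

Assume \eqref{eq:frame} up to some $k<N$, and put $e_k=\delta_k/\sigma_{k+1}$. By \eqref{eq:eta}, the sum $e_0+\dots+e_k$ is as small as we wish when $s$ is small, uniformly in $k$, $\Tc$, $n$ and $E$. The sequence $z$ is a concatenation of $k$-blocks. After conjugation by $K_k$, each of them moves every angle by $\phi_k$ up to an error $C\delta_k$. Hence $|2^k\theta(E)-\phi_k|\le C\delta_k$, and so
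\[
|\sin\phi_k|\le\sigma_k(1+Ce_k),\qquad|\sin2\phi_k|\ge\sigma_{k+1}/2.
\]
Write $O=O_{\phi_k}$ and $D=D_k$. The matrix $K_k^{-1}U_{k+1}K_k=O(1+D)O$ is within $\delta_k$ of $O_{2\phi_k}$. Lemma~\ref{lem:rot} provides $K_{k+1}$ and $\phi_{k+1}$ with
\begin{equation}\label{eq:K}
\|K_k^{-1}K_{k+1}-1\|\le Ce_k.
\end{equation}
A direct computation gives
\[
K_k^{-1}U_{k+1}^{-1}V_{k+1}K_k=\begin{cases}1+O^{-1}(1+D)^{-1}(OD-DO)&\text{at a Thue--Morse step},\\1-O^{-1}(1+D)^{-1}DO&\text{at a period-doubling step}.\end{cases}
\]
In both cases the lift is the one near the identity, as one sees by deforming $1+D$ to $1$. Since $OD-DO=(JD-DJ)\sin\phi_k$, we have $\|OD-DO\|\le2|\sin\phi_k|\delta_k$. Therefore
\[
\delta_{k+1}\le\frac{p_{k+1}}{p_k}\,\delta_k(1+Ce_k),\qquad\text{and so}\qquad\delta_{k+1}\le C_3sp_{k+1}\prod_{i\le k}(1+Ce_i).
\]
Fix $s=s(\A,B)$ so small that Lemma~\ref{lem:rot} applies and the last product is at most $2$. This closes the induction.

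\emph{Step 4: $\mathcal E$ lies in the spectrum.} By \eqref{eq:frame} and Theorem~\ref{thm:standard}(b), $E\in\spec(H_{Y_k})$ for each finite $k\le N$. If $N=\infty$, then Lemma~\ref{lem:LR} and \eqref{eq:lip} give $E\in\spec(H_{Y_\infty})$.

\emph{Step 5: the Lipschitz bound.} A prefix of $z$ made of $0$-blocks consists of a power of $u_N$ (if $N<\infty$), followed by at most one $k$-block for each $k<N$, in decreasing order of $k$. By \eqref{eq:frame} and \eqref{eq:K},
\[
\sup_j\|\Phi_j(E)\|\le\|K_0\|^2\prod_{k<N}(1+\delta_k)(1+Ce_k)^2\le C.
\]
Let $E'\in I_s$, and put $\Gamma_j=\Phi_j(E)^{-1}\Phi_j(E')$. If $W\in\{U_0,V_0\}$ belongs to the $(j+1)$-st block, then
\[
\Gamma_{j+1}=\bigl[\Phi_j(E)^{-1}\,W(E)^{-1}W(E')\,\Phi_j(E)\bigr]\,\Gamma_j.
\]
The lift $W(E)^{-1}W(E')$ moves every angle by at most $C|E-E'|$. So does the bracket, because $\Phi_j(E)$ is bounded. Thus $|\Gamma_j(0)|\le Cj|E-E'|$. By \eqref{eq:quasi}, $|\theta(E)-\theta(E')|\le C|E-E'|$. Hence $\xi$ is $C2^{k_0}$-Lipschitz on $\mathcal E$.
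\end{proof}

\begin{lem}\label{lem:walk}
There are absolute constants $B\ge1$ and $c>0$ such that the following hold.
\begin{enumerate}[(a)]
\item For every large $n$, there is a set $\Tc_n$ with $|\Theta_n(\Tc_n,B)|\ge c/\log n$.
\item There is a set $\Tc$ with $\mathcal H_p(\Theta_\infty(\Tc,B))=\infty$ for every $p>1$.
\end{enumerate}
\end{lem}
\noindent This is proved in \textsc{section}~\ref{s:walk}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $B$ from Lemma~\ref{lem:walk} and $k_0$ from Lemma~\ref{lem:reduce}. For (a), let $n$ be the least integer with $C_02^{1-n}\le\ep$. Put $X=Y_\infty(\Tc_n+k_0)$ and $Y=Y_{n+k_0}(\Tc_n+k_0)$. By Lemma~\ref{lem:LR} and \eqref{eq:lip}, we have $X\in\mathscr L$, $\dH(X,Y)\le\ep$, and $\spec(H_Y)\subseteq\spec(H_X)+[-\ep,\ep]$. Lemmas~\ref{lem:reduce} and \ref{lem:walk}(a) give $|\spec(H_Y)|\ge c/(C_B\log n)$, and $n=O(\log(1/\ep))$.

For (b), take $X=Y_\infty(\Tc+k_0)$. A Lipschitz map increases $\mathcal H_p$ by at most a constant factor, so Lemmas~\ref{lem:reduce} and \ref{lem:walk}(b) give the claim.
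\end{proof}

\section{Proof of Lemma~\ref{lem:walk}}\label{s:walk}

\noindent We space the Thue--Morse steps so far apart that $\log\Pi_k$ is controlled by a random walk with independent increments. In this section all constants are absolute. For $q=2,3$, put
\[
g_q(j)=\sum_{i=1}^j\frac1{\sqrt i\,\log^q(i+1)}\asymp\frac{\sqrt j}{\log^q(j+1)}.
\]
Let $r_0$ be a large integer. For $j\ge1$, define
\[
r_j=r_0+\lfloor g_3(j)\rfloor,\qquad\ell_j=\lceil2^{r_j/2}\rceil,\qquad t_1=0,\qquad t_{j+1}=t_j+\ell_j,
\]
and let $\Tc=\{t_1,t_2,\dots\}$.

Let $\xi$ be uniformly distributed on $[0,1]$. Its \emph{$j$-th segment} consists of its binary digits in positions $t_j+1,\dots,t_{j+1}$. Let $F_j$ be the event that this segment contains $r_j$ consecutive equal digits. Then $\PP(F_j)\le\ell_j2^{1-r_j}\le2^{2-r_j/2}$. Fix $r_0$ so that $r_j\le\ell_j$ for every $j$ and $\sum_j\PP(F_j)^{1/2}\le\frac18$.

Let $\xi_j\in[0,1]$ have as its digits the $j$-th segment followed by fresh independent fair digits. The $\xi_j$ are independent and uniform, and $F_j$ depends only on $\xi_j$. The variables $\zeta_j=\log(2\sin\pi\xi_j)$ satisfy $\E\zeta_j=0$, $\zeta_j\le\log2$, and $\E e^{|\zeta_j|/2}<\infty$. For $y\ge16$, put
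\[
S_j=y-\zeta_1-\dots-\zeta_j,\qquad G_j=\{S_j>y+y\sqrt j\log(j+1)\}.
\]
Let $\tau_0$ be the first $j$ with $S_j\le0$. Let $\tau\le\tau_0$ be the first $j\ge1$ at which $S_j\le g_2(j)$, or $F_j$ occurs, or $G_j$ occurs.

\begin{prop}\label{prop:survive}
If $y$ is large enough, then there is $c_2>0$ such that for every $m\ge1$,
\[
\E[S_m;\tau>m]\ge y/2\qquad\text{and}\qquad\PP(\tau>m,\ S_m\ge c_2\sqrt m)\ge c_2/\sqrt m.
\]
\end{prop}
\begin{proof}
Since $S_{\tau_0}\ge-\log2$, optional stopping gives, for $0\le j\le m$,
\begin{equation}\label{eq:os}
\E[S_m\mathbf 1_{\tau_0>m}\mid\xi_1,\dots,\xi_j]\le S_j+1\qquad\text{on }\{\tau_0>j\}.
\end{equation}
Both $S_j^+$ and $\mathbf 1_{\tau_0>j}$ are nonincreasing in each $\zeta_i$. By Harris's inequality \cite{Har}, such functions of independent variables are nonnegatively correlated. So $\E[S_j^+]\,\PP(\tau_0>j)\le y+1$. The central limit theorem gives $\E S_j^+\ge c\sqrt j$. Hence
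\begin{equation}\label{eq:persist}
\PP(\tau_0>j)\le Cy/\sqrt j.
\end{equation}

We have $y=\E[S_m;\tau>m]+\E[S_\tau;\tau\le m]$. Splitting by the reason for stopping,
\[
\E[S_\tau;\tau\le m]\le\E g_2(\tau_0)+\sum_j\E[S_j^+;\tau_0\ge j,\,F_j]+\sum_j\E[S_j;G_j].
\]
By \eqref{eq:persist} and dominated convergence, the first term is at most
\[
\sum_i\frac{\min\{1,Cy/\sqrt i\}}{\sqrt i\,\log^2(i+1)}=o(y)\qquad(y\to\infty).
\]
In the second term, $S_j^+\le S_{j-1}+|\zeta_j|$. Independence, \eqref{eq:os} and the Cauchy--Schwarz inequality bound this term by
\[
\sum_j\bigl((y+1)\PP(F_j)+C\,\PP(F_j)^{1/2}\bigr)\le y/8+C.
\]
For the third term, put $W_j=(S_j-y)/\sqrt j$. Since $\E e^{-\lambda\zeta_1}\le e^{C\lambda^2}$ for $|\lambda|\le\frac14$, we have $\E e^{W_j/4}\le C$. On $G_j$ we have $W_j>y\log(j+1)$ and $S_j\le3\sqrt jW_j$. So the third term is at most $C\sum_j\sqrt j\,(j+1)^{-y/8}\le C$. For large $y$ the three terms total at most $y/2$, which proves the first inequality. Fix such a $y$.

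By \eqref{eq:persist}, $\E[S_m;\tau>m,\,S_m<c_2\sqrt m]\le y/4$ if $c_2$ is small. Then the event $A=\{\tau>m,\,S_m\ge c_2\sqrt m\}$ satisfies $\E[S_m;A]\ge y/4$. Wald's identity and \eqref{eq:persist} give
\[
\E S_{m\wedge\tau_0}^2=y^2+\E[\zeta_1^2]\,\E[m\wedge\tau_0]\le C\sqrt m.
\]
By the Cauchy--Schwarz inequality, $\PP(A)\ge c/\sqrt m$. Decrease $c_2$ if necessary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Fix $y$ and $c_2$ as in Proposition~\ref{prop:survive}. We use the following fact repeatedly: if the first $r$ binary digits of $\omega\in[0,1]$ are not all equal, then $\sin\pi\omega\ge2^{-r}$.

Let $m\ge3$, and work on the event $\{\tau>m\}$. For $j\le m$, we have $e^{\zeta_j}\ge2^{-r_j}$, and $\xi_j$ is within $2^{-\ell_j}$ of the fractional part of $2^{t_j}\xi$. So $2s_{t_j}\le e^{\zeta_j}(1+C2^{r_j-\ell_j})$. These errors are summable, and therefore
\begin{equation}\label{eq:Pi}
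\Pi_k\le Ce^{-S_j}\qquad\text{for }t_j<k\le t_{j+1}\text{ and }j\le m.
\end{equation}
A run of equal digits cannot contain any of the first $m$ segments in full. So for $j\le m-2$, a run starting in segment $j$ or $j+1$ is shorter than $2r_{j+2}$. Hence $s_{k+1}\ge4^{-r_{j+2}}$ for $t_j\le k\le t_{j+1}$. Since $S_j>g_2(j)$,
\begin{equation}\label{eq:B0}
\sum_{k\le t_{m-1}}\frac{\Pi_k}{s_{k+1}}\le C+C\sum_{j\ge1}\ell_j4^{r_{j+2}}e^{-g_2(j)}=:B_0 .
\end{equation}
The series converges because $r_{j+2}=o(g_2(j))$. Put $B=B_0+1$.

(a) Let $m=\lceil(3c_2^{-1}\log n)^2\rceil$ and $\Tc_n=\{t_1,\dots,t_m\}$. Then $2^{r_m}=n^{o(1)}$ and $t_{m+1}=n^{o(1)}$. Let $A=\{\tau>m,\,S_m\ge c_2\sqrt m\}$. Let $A'$ be the event that the $2n$ digits of $\xi$ following segment $m$ contain no run of length $\lceil\log_2n\rceil+3$. Then $\PP(A')\ge\frac12$, and $A'$ is independent of $A$.

Consider $Q_n(\Tc_n,\xi)$ on $A\cap A'$. The terms with $k\le t_{m-1}$ are bounded by \eqref{eq:B0}. Let $t_{m-1}<k<n$. By \eqref{eq:Pi} and $e^{-S_{m-1}}\le2^{r_m}e^{-S_m}$, we have $\Pi_k\le C2^{r_m}e^{-S_m}\le C2^{r_m}n^{-3}$. The run of digits starting at position $k+2$ is shorter than $2r_m+\log_2n+4$, so $1/s_{k+1}\le C4^{r_m}n$. These terms therefore total at most $C8^{r_m}/n$, which is at most $1$ for large $n$. Hence
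\[
|\Theta_n(\Tc_n,B)|\ge\PP(A\cap A')\ge\frac{c_2}{2\sqrt m}\ge\frac c{\log n}.
\]

(b) Define measures on $[0,1]$ by $\nu_m(\cdot)=\E[S_m;\tau>m,\,\xi\in\cdot\,]$. By Proposition~\ref{prop:survive} and \eqref{eq:os}, their masses lie in $[y/2,y+1]$. Let $\nu\ne0$ be a weak limit point.

Let $I'$ be a dyadic interval of length $2^{-k}$, where $t_j<k\le t_{j+1}$ and $2\le j\le m$. The event $\xi\in I'$ is determined by $\xi_1,\dots,\xi_j$. Since $G_j$ fails on $\{\tau>j\}$, inequality \eqref{eq:os} gives
\[
\nu_m(I')\le\E[S_j+1;\ \tau>j,\ \xi\in I']\le C\sqrt j\log(j+1)\,2^{-k}.
\]
On the other hand, $\log k\ge\log\ell_{j-1}\ge c\sqrt j/\log^3(j+1)$. So for each $p>1$ we have $\nu_m(I')\le C_p(\log k)^p2^{-k}$. It follows that $\nu(I')\le C_ph_p(|I'|)$ for every sufficiently short interval $I'$. In particular, $\nu$ has no atoms.

Let $\xi$ be a point of the support of $\nu$ that is not a dyadic rational. It is a limit of points satisfying \eqref{eq:B0} with $m\to\infty$, and each term $\Pi_k/s_{k+1}$ is continuous at $\xi$. Hence $Q_\infty(\Tc,\xi)\le B_0$. So $\nu$ is carried by $\Theta_\infty(\Tc,B)$. The mass distribution principle gives $\mathcal H_p(\Theta_\infty(\Tc,B))>0$ for every $p>1$. Since $h_p/h_{p'}\to\infty$ at $0$ whenever $p>p'>1$, all these measures are infinite.
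\end{proof}

\end{document}
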